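# Scaling law for chirality-driven delocalization in disordered waveguide-coupled arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the eigenstates of $N$ emitters with random frequencies, chirally coupled through a waveguide, depend jointly on $N$ and on the ratio $\xi$ of backward to forward emission. We prove a two-sided law for the participation ratio of a typical state at any fixed disorder strength. Typical states are extended if and only if $\xi$ is of order $1/N$, so chirality-driven delocalization is a finite-size effect. For larger $\xi$ they are exponentially localized in the bulk. For smaller $\xi$ they gather at the edge over $N/\ln(1/N\xi)$ sites, and we find their asymptotic profile and decay rate exactly. Localization on a bounded number of edge sites requires exponentially small $\xi$, where the spectrum has a further, sharp transition.

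## I. Introduction

Disorder localizes waves in one dimension [1], while directional hopping can free them again [2]. Emitters chirally coupled to a waveguide [3,4] combine both ingredients. Their transmission and dynamics were studied in Refs. [5,6]. Fedorovich, Kornovan, Poddubny and Petrov [7] diagonalized arrays of up to 1000 emitters and found that, as $\xi$ decreases, the eigenstates pass from Anderson localization through an extended regime to localization at the edge. They estimated the boundaries by comparing the transmission localization length with the array size. It remained unclear whether these regimes are phases of a long array.

Later work treated clean-disordered interfaces [8], the size-dependent skin effect of the ordered chiral array [9], and, numerically, localization for symmetric coupling [10]. Skin modes whose width grows with the system are known in tight-binding chains [11], where disorder turns them into Anderson states at a size-dependent threshold [12]. Rigorous results exist for resonances of a fixed random potential [13], for unitary Anderson models [14], and for Hermitian chains with disorder variance of order $1/N$ [15]. To our knowledge, none of these works gives the joint dependence on $N$ and $\xi$ of the non-Hermitian eigenstates of the disordered chiral array.

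Here we derive this dependence, with proofs. The starting point is an exact mapping onto perfectly chiral emitters separated by identical mirrors.

## II. Theoretical framework

### A. Model and typical states

Frequencies are measured from the mean resonance, in units of the single-emitter decay rate. The single-excitation Hamiltonian of Ref. [7] is

$$H_{nn}=\omega_n-\tfrac i2,\qquad H_{nm}=-ie^{i\varphi|n-m|}\times\begin{cases}\gamma_R,&n>m,\\ \gamma_L,&n<m,\end{cases}\tag{1}$$

with $\gamma_R=1/(1+\xi)$ and $\gamma_L=\xi\gamma_R$. We assume $\sin\varphi\neq0$ and $0\le\xi\le\xi_0$, for any fixed $\xi_0<1$. The $\omega_n$ are independent, with a common density $f$ of finite variance such that $(1+\omega^2)f(\omega)$ is bounded. This includes the Gaussian disorder of Ref. [7] with any standard deviation $\delta>0$. Constants may depend on $f,\varphi,\xi_0$.

The eigenvalues, counted with multiplicity, are $\Omega_k=E_k-i\eta_k$. A normalized right eigenvector $\psi$ has participation ratio $PR=1/\sum_n|\psi_n|^4$.

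A *typical state* is obtained by drawing the disorder and then drawing $k$ uniformly from $1,\dots,N$. For such a state, $X\asymp Y$ means that for each $\epsilon>0$ there is a $K$, independent of $N$ and $\xi$, such that $K^{-1}\le X/Y\le K$ with probability at least $1-\epsilon$. In the theorems, $O(\cdot)$ is the corresponding upper bound, and $X\simeq Y$ means $X/Y\to1$ in probability.

### B. Equivalent chain of chiral emitters and mirrors

The guided fields just before ($-$) and after ($+$) emitter $n$ are

$$a_n^-=-i\sqrt{\gamma_R}\sum_{m<n}e^{i\varphi(n-m)}\psi_m,\qquad b_n^+=-i\sqrt{\gamma_L}\sum_{m>n}e^{i\varphi(m-n)}\psi_m,$$

$a_n^+=a_n^--i\sqrt{\gamma_R}\psi_n$ and $b_n^-=b_n^+-i\sqrt{\gamma_L}\psi_n$. Introduce

$$\binom pq=S\binom ab,\qquad S=\frac1{\sqrt{1-\xi}}\begin{pmatrix}1&\sqrt\xi\\ \sqrt\xi&1\end{pmatrix},\qquad \Delta=\frac{\gamma_R-\gamma_L}2 .$$

Then $q_n^+=q_n^-\equiv q_n$, and $(z-H)\psi=h$ becomes

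$$\begin{gathered}(z-\omega_n+i\Delta)\psi_n=\sqrt{2\Delta}\,p_n^-+h_n,\qquad p_n^+=p_n^--i\sqrt{2\Delta}\,\psi_n,\\ \binom{p_{n+1}^-}{q_{n+1}}=W\binom{p_n^+}{q_n},\qquad p_1^-=\sqrt\xi\,q_1,\qquad q_N=\sqrt\xi\,p_N^+ .\end{gathered}\tag{2}$$

Only $p$ couples to the emitters. All backscattering between them comes from the fixed matrix

$$W=S\,\mathrm{diag}(e^{i\varphi},e^{-i\varphi})S^{-1}=\begin{pmatrix}\alpha&\bar\beta\\ \beta&\bar\alpha\end{pmatrix},\quad \alpha=\frac{e^{i\varphi}-\xi e^{-i\varphi}}{1-\xi},\quad \beta=\frac{2i\sqrt\xi\sin\varphi}{1-\xi}.$$

It describes a lossless mirror whose reflection amplitude $\rho=\beta/\alpha$ has modulus of order $\sqrt\xi$.

For $h_n=0$, emitter $n$ acts as

$$U_n=\mathrm{diag}(u_n,1),\qquad u_n(z)=\frac{z-\omega_n-i\Delta}{z-\omega_n+i\Delta}.$$

The flux $J=|p|^2-|q|^2$ is conserved by $W$ and changes by $-2\,\mathrm{Im}z\,|\psi_n|^2$ at emitter $n$. Hence $\eta_k>0$. Each eigenvector is unique up to a factor, since Eq. (2) determines it from the right end.

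The full transfer matrix $T(z)=S^{-1}U_NW\cdots WU_1S$ satisfies

$$\frac{|\det(z-H)|}{\prod_n|z-\omega_n+i\Delta|}=|T_{22}(z)|,\qquad \frac{|\det(\bar z-H)|}{\prod_n|z-\omega_n+i\Delta|}=|T_{11}(z)|.\tag{3}$$

Indeed, $T_{22}\prod_n(z-\omega_n+i\Delta)$ is a polynomial of degree $N$ with unimodular leading coefficient. For $\xi>0$ and widely separated $\omega_n$ it vanishes at $N$ distinct eigenvalues, so it is proportional to $\det(z-H)$. This identity is polynomial in the $\omega_n$ and continuous in $\xi$, so it always holds. The second formula follows by continuation from real $z$, where $T_{11}=\bar T_{22}\prod_nu_n$.

### C. Localization length from transmission

Define $1/L_{\rm loc}=\lim N^{-1}\mathbb E\ln|T_{22}(E)|^2$ for real $E$. The standard phase-averaging method [16], applied in Appendix A, gives

$$\frac1{L_{\rm loc}}=4\xi\sin^2\varphi\,\frac{1-|\mu_0|^2}{|1-\mu_0|^2}+O(\xi^{3/2}),\qquad \mu_0=e^{2i\varphi}\,\mathbb E\,\frac{E-\omega-i/2}{E-\omega+i/2}.\tag{4}$$

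For weak disorder and large detuning the leading term reduces to $\xi\delta^2/E^4$, in agreement with the estimate of Ref. [7]. Equation (4) also holds at resonance and at strong disorder.

## III. Results and discussion

Put $\lambda=\max\{0,\ln(1/N\xi)\}$.

**Theorem 1.** *For a typical state, uniformly in $N$ and $\xi$,*

$$PR\asymp\min\Big\{\frac1\xi,\ 1+\frac N{1+\lambda}\Big\}.\tag{5}$$

The individual regimes are described in terms of

$$\tau(E)=\mathbb E\frac1{(E-\omega)^2+\frac14},\quad \tau_2(E)=\mathbb E\frac1{[(E-\omega)^2+\frac14]^2},\quad V_0(z)=\mathbb E\ln\big|z-\omega+\tfrac i2\big|.$$

**Theorem 2.** *Let $N\to\infty$ and fix $c_0>0$. A typical state has $|\Omega_k|=O(1)$ and the following properties.*

*(a) If $N\xi\ge c_0$, then $PR\asymp1/\xi$ and $\eta_k=O(1/N)$. For each $\epsilon>0$ there is a $K$ such that, with probability at least $1-\epsilon$,*

$$\sum_n|\psi_n|^2e^{\xi\,\mathrm{dist}(n,\mathcal C)/K}\le2\tag{6}$$

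*for a set $\mathcal C$ made of at most $K$ intervals of length at most $2/\xi$. Any prescribed set of $o(N)$ sites, such as an edge layer, carries vanishing weight.*

*(b) If $\lambda\to\infty$ and $\lambda/N\to0$, then*

$$\eta_k\simeq\frac{\lambda}{N\tau(E_k)},\qquad PR\simeq\frac{\tau(E_k)^2}{\tau_2(E_k)}\,\frac N\lambda .\tag{7}$$

*For fixed $x>0$, the weight on the last $xN/\lambda$ emitters tends to $1-e^{-2x}$.*

*(c) If $\lambda\ge c_0N$, including $\xi=0$, then $PR\asymp1$ and the state sits at the right edge. If $\lambda/N\to s\in(0,\infty]$, the eigenvalue distribution converges weakly in probability to*

$$\frac1{2\pi}\nabla^2\max\{V_0(z),\,V_0(\bar z)-s\}.\tag{8}$$

Theorem 2 is proved in Appendices A–E. It implies Theorem 1, because a sequence $(N,\xi)$ violating Eq. (5) must have $N\to\infty$ and thus a subsequence in one of the three regimes.

According to Eq. (5), $PR\asymp N$ if and only if $\xi$ is of order $1/N$. At fixed $\xi>0$ a long array is therefore always in the Anderson regime: the extended region found in Ref. [7] drifts to $\xi=0$ as the array grows. Equation (4) sets its scale. For example, at $E=0$, $\varphi=\pi/2$ and small $\delta$, its leading term gives $L_{\rm loc}=N$ at $\xi\approx\delta^2/N$.

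The two sides of the extended region are very different. For $\xi=N^{-t}$ one has $PR\asymp N^t$ when $t\le1$, but $PR\asymp N/\ln N$ for every $t>1$. No power-law suppression of backscattering confines the states to a bounded number of edge sites. On the chiral side the disorder affects $PR$ only through the factor $\tau^2/\tau_2\le1$.

Equation (8) contains a further transition. Let $\Lambda(z)=V_0(\bar z)-V_0(z)$. Where $\Lambda<s$, the eigenvalues have the distribution of independent emitters, with density $f$ on the line $\mathrm{Im}z=-1/2$. The region $\Lambda>s$ is empty, and the remaining eigenvalues lie on the curve $\Lambda=s$. This resembles the line-and-curve spectrum of the disordered Hatano–Nelson chain [17].

In the lower half-plane, $\Lambda$ is harmonic off that line and vanishes on the real axis and at infinity. Its maximum is thus

$$s_c=\max_E\tfrac12\,\mathbb E\ln\big[1+(E-\omega)^{-2}\big].$$

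The limiting spectrum equals that of the unidirectional array exactly when $s\ge s_c$. For Gaussian disorder, $s_c=\ln(1/\delta)+\frac12(\gamma_E+\ln2)+O(\delta^2)$, where $\gamma_E$ is Euler's constant. The threshold is finite only because of the disorder.

The theorems have three limitations. In regime (a), $PR$ is determined only up to constant factors. The constants are not uniform as $\delta\to0$. Finally, the statements do not cover individually selected states, such as the one closest to resonance that was tracked in Ref. [7].

## IV. Summary

The sequence of localization regimes observed numerically in Ref. [7] obeys the single law (5). Anderson localization persists down to $\xi\sim1/N$, the only scale at which typical states are extended. Below it they contract logarithmically towards the edge according to Eq. (7), and the unidirectional spectrum is reached at $\xi=e^{-s_cN}$. The exact distribution of $\xi\,PR$ in the Anderson regime remains to be found.

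## Appendix A: Transfer-matrix estimates

Throughout the appendices $N$ is large. Unless stated otherwise, $w$ ranges over a fixed compact subset of $\mathrm{Im}\,w\ge0$. The letters $C,c$ denote positive constants.

As $\omega_n$ varies, $u_n(w)$ traces a circle, with arc-length density $f(\omega)|w-\omega+i\Delta|^2/2\Delta\le C$. Hence, for all complex $\zeta$, $A_1$ and $A_0\ne0$,

$$\mathbb P(|u_n-\zeta|\le t)\le Ct,\qquad \mathbb P(|A_0+A_1u_n|\le t|A_0|)\le Ct.\tag{A1}$$

The second bound is immediate when $|A_1|\le|A_0|/2$ and follows from the first otherwise.

Any product $M$ of the matrices $U_n,W,S^{\pm1}$ does not increase $J$, and neither does its transpose. Thus $|M_{12}|^2,|M_{21}|^2\le|M_{22}|^2-1$. Together with $|\det M|\le1$ this gives

$$|M_{22}|\ge1,\qquad |M_{ij}|\le|M_{22}|.\tag{A2}$$

Put $v_n=u_n\alpha/\bar\alpha$, $\mu=\mathbb Ev_n$ and $\Pi_n=v_1\cdots v_n$. By Eq. (A1), $|\mu|\le1-c$. The vector $(p_n,q_n)^T=\bar\alpha^{-n}WU_n\cdots WU_1(p_0,q_0)^T$ obeys

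$$p_n=v_np_{n-1}+\bar\rho q_{n-1},\qquad q_n=q_{n-1}+\rho v_np_{n-1}.\tag{A3}$$

Write $e_n=p_n-\Pi_np_0$, and note that $|\alpha|^n\le e^{C\xi n}$.

**Lemma 1.** *Let $(p_0,q_0)$ be deterministic and bounded, $n\le N$ and $\xi n\le2$. Allow $\mathrm{Im}\,w\ge-1/N$. Then*

$$\begin{gathered}\mathbb E(|p_n|^2+|q_n|^2)\le C,\qquad \mathbb E|e_n|^2+\mathbb E\max_{j\le n}|q_j-q_0|^2\le C\xi n,\\ \mathbb E\Big|q_n-q_0-\rho p_0\sum_{j=1}^n\Pi_j\Big|^2\le C(\xi n)^2.\end{gathered}$$

*Proof.* In this range $|v_n|\le1+C/N$, and $|\mu|\le1-c$ still holds. For $m_n=\mathbb E(|p_n|^2+|q_n|^2)$ and $k_n=\mathbb Ep_n\bar q_n$, Eq. (A3) gives

$$m_n\le(1+C/N+C\xi)m_{n-1}+C|\rho||k_{n-1}|,\qquad k_n=\mu k_{n-1}+O(|\rho|m_{n-1}).$$

Summing the second recursion and applying Gronwall's inequality to the first yields $m_n\le C$.

Next, $e_n=v_ne_{n-1}+\bar\rho q_{n-1}$ with $e_0=0$. Therefore $\mathbb Ee_n\bar q_n=\mu\,\mathbb Ee_{n-1}\bar q_{n-1}+O(\rho)$, which implies $\mathbb Ee_n\bar q_n=O(\rho)$. It follows that $\mathbb E|e_n|^2\le(1+C/N)\mathbb E|e_{n-1}|^2+C\xi$, and so $\mathbb E|e_n|^2\le C\xi n$.

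Any sequence with $x_j=v_jx_{j-1}+\bar\rho q_{j-1}$ satisfies

$$(1-\mu)\sum_{j=1}^nv_jx_{j-1}=\sum_{j=1}^n(v_j-\mu)x_{j-1}+\mu\Big(x_0-x_n+\bar\rho\sum_{j=0}^{n-1}q_j\Big).$$

For $x=p$ or $x=e$, the first sum on the right is a martingale. By Doob's inequality, the running maximum of the left side has root mean square at most $C\sqrt n\max_j(\mathbb E|x_j|^2)^{1/2}+C|\rho|n$. Multiplying by $|\rho|$ and taking $x=p$ and $x=e$ gives the two remaining bounds. ∎

*Derivation of Eq. (4).* For real $w$, start from $(\sqrt\xi,1)$. Then $Z_n=p_n/q_n$ stays in the unit disc, $|T_{22}|$ equals $|\alpha^Nq_N|$ up to bounded factors, and

$$Z_n=v_nZ_{n-1}+\bar\rho-\rho v_n^2Z_{n-1}^2+O(\xi).$$

Let $[\cdot]$ denote the average over disorder and over $n\le N$, and drop terms $O(1/N)$. Since $|\mathbb Ev_n^2|\le1-c$, squaring the recursion gives $[Z^2]=O(\rho)$. The recursion itself then gives $[Z]=\bar\rho/(1-\mu)+O(\xi)$. Thus

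$$L_{\rm loc}^{-1}=2\ln|\alpha|+2\big[\ln|1+\rho v_nZ_{n-1}|\big]=|\rho|^2\,\mathrm{Re}\frac{1+\mu}{1-\mu}+O(\xi^{3/2}).$$

Inserting $|\rho|^2=4\xi\sin^2\varphi+O(\xi^2)$ and $\mu=\mu_0+O(\xi)$ gives Eq. (4).

## Appendix B: Location of typical eigenvalues

### 1. Counting

Let $w=E+iy$ with $y\ge1/N$, and set $G=(w-H)^{-1}$ and $I=\frac i2(G-G^\dagger)$. The matrix $i(H-H^\dagger)$ is nonnegative, with entries $\gamma_Re^{i\varphi(n-m)}+\gamma_Le^{-i\varphi(n-m)}$. Hence $yGG^\dagger\le I\le1/y$.

We use Minami's estimate in the form proved by Graf and Vaghi [18]. For an $r\times r$ matrix $A$ with $\mathrm{Im}A>0$,

$$\int\det\mathrm{Im}\big[\mathrm{diag}(\omega_1,\dots,\omega_r)-A\big]^{-1}d^r\omega\le\pi^r .$$

Applied to Schur complements of $w-H$, it gives $\mathbb EI_{nn}\le C$ and $\mathbb E(I_{nn}I_{mm}-|I_{nm}|^2)\le C$. Consider

$$X=\mathrm{Tr}\,I=\sum_k\frac{y+\eta_k}{|w-\Omega_k|^2}.$$

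Since $\mathrm{Tr}\,I^2\le X/y$, we obtain

$$\mathbb EX^2\le CN^2+CN/y\le CN^2.\tag{B1}$$

The *box at $E$* is the set $|\mathrm{Re}z-E|\le y$, $-y\le\mathrm{Im}z\le0$. It contains at most $5yX$ eigenvalues. For $y\le R$, cover $[-R,R]$ by $O(R/y)$ boxes. Cauchy–Schwarz and Eq. (B1) give the following.

**Lemma 2.** *If each box is declared bad on an event of probability at most $\epsilon$, a typical eigenvalue lies in a bad box with probability at most $CR\sqrt\epsilon$.*

Large eigenvalues are rare. For large $y$ we have $\|S^{-1}U_n(iy)S\|\le1+C/y$, while $S^{-1}WS$ is unitary. Equation (3) then gives

$$\mathbb E\,N^{-1}\sum_k\ln(|iy-\Omega_k|/y)\le C/y.$$

Every term is nonnegative, and it is at least $\ln2$ if $|\Omega_k|\ge3y$. Therefore

$$\mathbb P(|\Omega_k|>R)\le C/R.\tag{B2}$$

### 2. Decay rates

We extract decay rates from scattering at complex frequency, an idea used for resonance densities in Ref. [19]. Define

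$$B(w)=\prod_k\frac{w-\bar\Omega_k}{w-\Omega_k}.$$

By Eq. (3), $|B|=|T_{11}/T_{22}|$.

**Lemma 3.** *For each $\epsilon>0$ there is $c_\epsilon>0$ such that, for $y=\mathrm{Im}\,w\ge1/N$, the bound $|B(w)|\ge c_\epsilon\min(1,\xi/y)$ holds with probability at least $1-\epsilon$.*

*Proof.* Single out two emitters $n_1<n_2$ and write $T=T^RU_{n_2}T^MU_{n_1}T^L$. The entry $T_{11}$ is affine in each of $u_{n_1},u_{n_2}$, with constant term $T^R_{12}T^M_{22}T^L_{21}$. By Eq. (A2), $|T_{22}|\le4|T^R_{22}T^M_{22}T^L_{22}|$. Two applications of Eq. (A1) give, outside probability $C\epsilon$,

$$|B|\ge\frac{\epsilon^2}4\,\Big|\frac{T^R_{12}}{T^R_{22}}\Big|\,\Big|\frac{T^L_{21}}{T^L_{22}}\Big|.$$

Take $n_1=\ell+1$ and $n_2=N-\ell$. The two ratios have the same distribution, because $W^T=\sigma_zW\sigma_z$ and $S^{-1}=\sigma_zS\sigma_z$. It suffices to bound the second from below by $c_\epsilon\sqrt{\xi/\max(\xi,y)}$.

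Try $\ell=\lfloor\epsilon^3/(3\max(\xi,y))\rfloor$. If this is less than $\epsilon^{-2}$, then $\max(\xi,y)\ge c_\epsilon$. In that case use $\ell=0$, for which the ratio is $\sqrt\xi$. Otherwise Lemma 1 gives

$$\sqrt{1-\xi}\,\bar\alpha^{-\ell}T^L_{21}=\sqrt\xi+\rho\sum_{j\le\ell}\Pi_j+\text{error},$$

where the error has root mean square at most $C\xi\ell$.

Condition on the unordered pairs $\{v_{2j-1},v_{2j}\}$ (and on $v_\ell$ if $\ell$ is odd). The sum becomes a constant plus $\frac12\sum_j\pm\Pi_{2j-2}(v_{2j-1}-v_{2j})$, with independent fair signs. Since $\ell y\le1$, we have $|\Pi_j|\ge c$. By Eq. (A1), outside probability $C/\ell$, at least $c\ell$ coefficients exceed $c$ in modulus.

The Littlewood–Offord–Erdős inequality [20] states that such a signed sum lies in a given disc of radius $r$ with probability at most $C(1+r)/\sqrt\ell$. Take $r=\epsilon\sqrt\ell$ and bound the error by Chebyshev's inequality. Outside probability $C\epsilon$ this gives $|\alpha^{-\ell}T^L_{21}|\ge c\epsilon\sqrt{\xi\ell}$. Also, by Lemma 1, $|\alpha^{-\ell}T^L_{22}|\le1/\epsilon$ outside probability $C\epsilon^2$. Rescaling $\epsilon$ completes the proof. ∎

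Now consider

$$\Sigma(w)=\sum_k\frac{4y\eta_k}{|w-\Omega_k|^2}\le\min\{-2\ln|B|,\ 4yX\}.$$

Lemma 3 and Eq. (B1) give $\mathbb E\Sigma\le2\lambda+2\ln(Ny)+C_\epsilon+C\sqrt\epsilon\,Ny$. An eigenvalue with $|\Omega_k|\le R$ and $\eta_k\ge y$ contributes at least $8y/5$ to $\int_{-2R}^{2R}\Sigma\,dE$. Therefore

$$\mathbb P(|\Omega_k|\le R,\ \eta_k\ge y)\le C_R\Big[\frac{\lambda+\ln(Ny)+C_\epsilon}{Ny}+\sqrt\epsilon\Big].$$

Put $y=K(1+\lambda)/N$ and choose $R$, $\epsilon$ and $K$ in that order. With Eq. (B2), this proves

$$\eta_k=O\big((1+\lambda)/N\big).\tag{B3}$$

In regimes (a) and (b), it is thus enough to fix $R$ and $K$ and study one box with $|E|\le R$ and $y$ of order $K(1+\lambda)/N$. Lemma 2 transfers the conclusions to typical states.

## Appendix C: Anderson and extended regimes

Let $N\xi\ge c_0$, $y=K/N$, $w=E+iy$ and $\ell=\lceil\min(1/\xi,N/4)\rceil$, so that $c\le\xi\ell\le2$. Constants may now depend on $R,K,c_0$. Every product of distinct $|u_n(w)|$ is at least $c$. An eigenvector with eigenvalue $\Omega$ in the box satisfies

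$$\psi=(w-\Omega)G\psi,\qquad |w-\Omega|^2\le5y^2.\tag{C1}$$

### 1. Green's function

Hats and checks denote the homogeneous solutions of Eq. (2) at $z=w$ that obey the right and the left boundary condition, respectively. By the flux balance, $|\hat q|<|\hat p|$ and $|\check p|<|\check q|$ everywhere. The quantities $r_n=\hat q_n/\hat p_n^+$ and $\mathcal R_n=r_n\check p_n^-/\check q_n$ do not depend on $\omega_n$, and

$$1-|r_n|^2\ge2y\sum_{m>n}|\hat\psi_m/\hat p_n^+|^2.\tag{C2}$$

The Wronskian $\mathcal W_n=\hat p_n^+\check q_n(1-u_n\mathcal R_n)$ obeys $\mathcal W_n=u_n\mathcal W_{n-1}$. Set $s_n=\sqrt{2\Delta}/|w-\omega_n+i\Delta|$. Matching the two solutions at a unit source gives, for $m>n$,

$$G_{nn}^{-1}=w-\omega_n+i\Delta\frac{1+\mathcal R_n}{1-\mathcal R_n},\quad |G_{mn}|=s_ns_m\frac{|\check q_n\hat p_m^-|}{|\mathcal W_n|},\quad |G_{nm}|=s_ns_m\frac{|\check p_n^-\hat q_m|}{|\mathcal W_m|}.$$

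In particular, $|G_{nm}|\le C|G_{mn}|$. Let $\mathbb E_n$ be the average over $\omega_n$ alone. Integrating directly in the first formula, and using Eq. (A1) with $|1-u_n\mathcal R_n|\ge1-|r_n|$ in the second, we find

$$\mathbb E_nI_{nn}^2\le\frac C{1-|r_n|^2},\qquad \mathbb E_n|G_{mn}|^2\le\frac{C|\hat\psi_m/\hat p_n^+|^2}{1-|r_n|^2}.\tag{C3}$$

Let $M=WU_{m-1}\cdots U_{n+1}W$, which is independent of $\omega_m$. Since $\|M^{-1}\|=\|M\|/|\det M|$, we have $|\hat p_n^+/\hat\psi_m|^2\le C(1+\omega_m^2)\|M\|^2$. By Lemma 1 this has bounded mean for $m\le n+\ell$. Keeping $\ell$ terms in Eq. (C2) and applying Cauchy–Schwarz gives

$$\mathbb E\frac1{1-|r_n|^2}\le\frac C{y\ell}\qquad(n+\ell\le N).\tag{C4}$$

### 2. Lower bound on the participation ratio

Transposing $H$ and reversing the site order preserves its distribution. Equations (C3) and (C4) therefore give $\mathbb EI_{nn}^2\le C/(y\ell)$ for all $n$. By Eq. (C1), every normalized eigenvector in the box satisfies

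$$|\psi_n|^2\le5y^2(GG^\dagger)_{nn}\le5yI_{nn}.$$

Thus $1/PR\le25y^2\sum_nI_{nn}^2$, and the right side has mean at most $C\xi$. Likewise, the weight on a prescribed set $\mathcal J$ is bounded by a variable of mean at most $C|\mathcal J|/N$. Markov's inequality and Lemma 2 give $1/PR=O(\xi)$ and the last claim of Theorem 2(a).

### 3. Exponential decay

The next proof adapts the $L^2$ transfer-operator method [21] so as to retain the rate proportional to $\xi$.

**Lemma 4.** *The ratio $\phi_d=\hat p_{n+d}^-/\hat p_n^+$ satisfies $\mathbb E|\phi_d|\le Ce^{-c\xi d}$.*

*Proof.* The variables $\zeta_m=\hat q_m/\hat p_m^-$ obey $\zeta_{m-1}=u_{m-1}\Theta(\zeta_m)$, where $\Theta(\zeta)=(\alpha\zeta-\beta)/(\bar\alpha-\bar\beta\zeta)$ preserves the unit disc. Moreover,

$$\phi_d=\prod_{m=n+1}^{n+d}(\bar\alpha-\bar\beta\zeta_m)^{-1}\prod_{m=n+1}^{n+d-1}u_m .$$

This is bounded and analytic both for $w$ in the upper half-plane and for $\zeta_{n+d}$ in the disc.

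First take an arbitrary real frequency $E'$. The conditional mean $F_d(\zeta)$ of $|\phi_d|$, given $\zeta_{n+d}=\zeta$, is subharmonic. It suffices to bound it on the unit circle, where $F_d=\mathcal U(\mathcal A\mathcal U)^{d-1}1$ with

$$\mathcal UF(\zeta)=\frac{F(\Theta(\zeta))}{|\bar\alpha-\bar\beta\zeta|},\qquad \mathcal AF(\zeta)=\mathbb EF(u\zeta).$$

The operator $\mathcal U$ is unitary on $L^2$ of the circle, since $|\Theta'|=|\bar\alpha-\bar\beta\zeta|^{-2}$. The operator $\mathcal A$ multiplies the $j$th Fourier coefficient by $\mathbb Eu^j$. The phase of $u$, and hence of $u^j$, has density at most $D=C(1+E'^2)$. Therefore $|\mathbb Eu^j|^2\le1-\nu$ for $j\ne0$, with $\nu=c/D^2$.

Let $\perp$ denote the component orthogonal to constants. For $\|F\|=1$ and $F'=\mathcal U\mathcal AF$,

$$\|\mathcal AF'\|^2\le1-\nu\big(\|F^\perp\|^2+\|F'^\perp\|^2\big).$$

Put $\sigma=\|(\mathcal U1)^\perp\|$. The explicit form of $\mathcal U1$ gives $c\xi\le\sigma^2\le1$. If $F_0$ is the mean of $F$, then $|F_0|\sigma\le\|F^\perp\|+\|F'^\perp\|$. Hence $\sigma^2\le3(\|F^\perp\|^2+\|F'^\perp\|^2)$, and so

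$$\|\mathcal A\mathcal U\mathcal A\|^2\le1-c\xi/D^2.$$

Using also $\sup|\mathcal AF|\le D\|F\|$, we obtain

$$\ln\mathbb E|\phi_d(E')|\le C+\ln(1+E'^2)-\frac{c\,\xi d}{(1+E'^2)^2}.$$

Finally, subharmonicity of $\ln|\phi_d|$ and Hölder's inequality bound $\ln\mathbb E|\phi_d(w)|$ by the Poisson integral of the right side. That integral is at most $C-c\xi d$ for $w$ in a compact set. ∎

By Eqs. (C2) and (C3),

$$\mathbb E_n\sum_{m>n+d}|G_{mn}|^2\le\frac Cy\min(1,Y_1Y_2),\quad Y_1=\frac{y\ell}{1-|r_n|^2},\quad Y_2=\frac1\ell\sum_{m>n+d}\Big|\frac{\hat\psi_m}{\hat p_n^+}\Big|^2 .$$

If $d\ge\ell$ and the sum is nonempty, Eq. (C4) gives $\mathbb EY_1\le C$. Split $Y_2$ into blocks of length $\ell$, starting at $n+d_i$ with $d_i=d+1+i\ell$. Block $i$ contributes at most $|\phi_{d_i}|^2A_i$. Here $A_i$ is a constant times the block average of squared transfer-matrix norms, so $\mathbb EA_i\le C$ by Lemma 1. Therefore

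$$\mathbb EY_2^{1/4}\le\sum_i(\mathbb E|\phi_{d_i}|)^{1/2}(\mathbb EA_i^{1/2})^{1/2}\le Ce^{-c\xi d},$$

$$\mathbb E\min(1,Y_1Y_2)\le(\mathbb EY_1)^{1/5}(\mathbb EY_2^{1/4})^{4/5}\le Ce^{-c\xi d}.$$

For $d<\ell$ the last bound is trivial. We also have $\mathbb E|G_{nn}|^2\le\mathbb EI_{nn}/y\le C/y$ and $|G_{nm}|\le C|G_{mn}|$. Consequently, for a small enough constant $\kappa>0$,

$$g_n=5y^2\sum_m|G_{nm}|^2e^{2\kappa\xi|n-m|}\quad\text{satisfies}\quad\mathbb E\sum_ng_n\le CNy\le C.$$

Partition the array into intervals of length $\ell$. Let $\mathcal C$ be the union of those on which $\sum g_n>\theta$. Their expected number is at most $C/\theta$. Choose the constant $\theta$ so that $\sum_{n\notin\mathcal C}g_ne^{-\kappa\xi|n-m|}\le\frac12$ for every $m$.

Equation (C1) and Cauchy–Schwarz give

$$|\psi_n|^2\le g_n\sum_m|\psi_m|^2e^{-2\kappa\xi|n-m|}.$$

Summing over $n$ shows that $\mathcal C$ is nonempty whenever the box contains an eigenvalue. The weight $\chi_n=e^{\kappa\xi\,\mathrm{dist}(n,\mathcal C)}$ satisfies $\chi_n\le\chi_me^{\kappa\xi|n-m|}$. Hence

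$$\sum_n\chi_n|\psi_n|^2\le1+\frac12\sum_m\chi_m|\psi_m|^2,$$

which is Eq. (6). At least half of the weight then lies on $O(1/\xi)$ sites, so $PR=O(1/\xi)$. With Lemma 2 and Eq. (B3), this proves Theorem 2(a).

## Appendix D: Logarithmic contraction towards the edge

Run the recursion (A3) through the emitters in reverse order, starting from $(1,\sqrt\xi)$. Since $\overline{W^{-1}}=W$ and $\overline{1/u_n(\Omega)}=u_n(\bar\Omega)$, Eq. (2) gives the exact eigenvector profile

$$|\psi_{N-j}|\propto\frac{|\alpha|^j\,|\Pi_j+e_j|}{|\bar\Omega-\omega_{N-j}+i\Delta|},\tag{D1}$$

with $\Pi_j$ and $e_j$ evaluated at $w=\bar\Omega$.

Assume regime (b), so that $N\xi=e^{-\lambda}\to0$ and $|\alpha|^N\to1$. Take $y=K\lambda/N$. Let $\mathcal D$ be the half-disc $|w-E|\le K'y$, $\mathrm{Im}\,w\ge0$, with $K'$ large and fixed. The estimates below hold with probability tending to one, uniformly in $|E|\le R$.

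**Uniform bounds.** The function

$$F(w)=|T_{12}|^2+|T_{21}|^2+\max_j|q_j-q_0|^2+N^{-1}\sum_j|e_j|^2$$

is subharmonic. The off-diagonal entries of $S$ and $W$ are $O(\sqrt\xi)$, so Lemma 1 gives $\mathbb EF\le Ce^{-\lambda}$. The mean-value inequality on discs of radius $1/N$ gives $\mathbb E\sup_{\mathcal D}F\le C\lambda^2e^{-\lambda}$. Hence

$$\sup_{\mathcal D}F\le\lambda^3e^{-\lambda}.\tag{D2}$$

Put $\tau_n=[(E-\omega_n)^2+\frac14]^{-1}$. Uniformly in $\mathcal D$ and in $\omega_n$,

$$|w-\omega_n+i\Delta|^{-2}=(1+o(1))\tau_n,\qquad \ln|u_n|=-(1+o(1))\tau_n\,\mathrm{Im}\,w.$$

By Hoeffding's inequality, the averages of $\tau_n$ and $\tau_n^2$ over the last $j$ emitters are $\tau+o(1)$ and $\tau_2+o(1)$, simultaneously for all $j\ge\sqrt{N/\lambda}$. In particular,

$$\ln|\det T|=-(1+o(1))N\tau\,\mathrm{Im}\,w.$$

**Decay rates.** At $w=\bar\Omega_k$ we have $T_{11}=0$, so $|\det T|=|T_{12}T_{21}|$. Equation (D2) then gives $N\tau\eta_k\ge(1-o(1))\lambda$.

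For the opposite bound, Eq. (A2) gives $|B|\le|\det T|+|T_{12}T_{21}|$. Use the variable $\varpi=(w-E)N\tau/\lambda$ and fix $\epsilon>0$. The part of the conjugated box with $\mathrm{Im}\,\varpi\ge1+\epsilon$ lies compactly inside a fixed disc contained in $\mathrm{Im}\,\varpi>1$. Choose $K'$ so that $\mathcal D$ contains this disc.

On the disc, $\ln|B|\le-\lambda+o(\lambda)$. At its centre, Lemma 3 gives $\ln|B|\ge-\lambda-2\ln\lambda$. By Jensen's formula, the box contains only $o(\lambda)$ eigenvalues with $N\tau\eta_k\ge(1+\epsilon)\lambda$. There are $O(N/\lambda)$ boxes, and the bad ones are negligible by Lemma 2. This proves the first formula in Eq. (7).

**Profile.** The flux inequality gives $|p_j|^2\le1+|q_j|^2$, so the $e_j$ are bounded by Eq. (D2). Hence $\sum|e_j|^2$ and $\sum|e_j|^4$ are both at most $CN\lambda^3e^{-\lambda}=o(N/\lambda)$.

Without $e_j$, and for $j\ge\sqrt{N/\lambda}$, the square of the right side of Eq. (D1) is

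$$(1+o(1))\,\tau_{N-j}\exp[-2(1+o(1))\eta_k\tau j].$$

The sites with smaller $j$ contribute $o(N/\lambda)$. Summation by parts gives, in this normalization,

$$\sum_n|\psi_n|^2\simeq\frac1{2\eta_k},\qquad \sum_n|\psi_n|^4\simeq\frac{\tau_2}{4\eta_k\tau}.$$

Both sums are of order $N/\lambda$, so the $e_j$ are negligible. Thus $PR\simeq\tau/(\tau_2\eta_k)$. Truncating the first sum at $j=xN/\lambda$ gives the weight $1-e^{-2x}$. This proves Theorem 2(b).

## Appendix E: Exponentially weak backscattering

Let $\lambda\ge c_0N$. For all $\mathrm{Im}\,w\ge0$ we have $|u_n|\le1$, and expanding in the off-diagonal entries gives deterministic bounds:

$$|T_{12}|,\ |T_{21}|,\ |e_j|\le CN\sqrt\xi,\qquad |T_{22}|=1+o(1).$$

Every eigenvalue therefore satisfies $\prod_n|u_n(\bar\Omega_k)|\le CN^2\xi$. Since $|u_n(\bar\Omega_k)|\ge(\Delta-\eta_k)/(\Delta+\eta_k)$, this forces $\eta_k\ge c$.

For $|\Omega_k|\le R$ it follows that $|u_n(\bar\Omega_k)|^2\le1-c/(1+\omega_n^2)$. By the law of large numbers, $|\Pi_j|\le Ke^{-cj}$ for all $j$ and all these $k$, with probability close to one when $K$ is large. In the normalization of Eq. (D1),

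$$|\psi_{N-j}|\le CKe^{-cj}+CN\sqrt\xi,\qquad |\psi_N|\ge\frac c{1+|\omega_N|}.$$

Together with Eq. (B2), this proves edge localization and $PR\asymp1$.

Now let $\lambda/N\to s$. Fix $w$ with $\mathrm{Im}\,w>0$ and $\mathrm{Im}\,w\ne1/2$. The law of large numbers gives $N^{-1}\ln|\det T|\to-\Lambda(\bar w)$. We use the identity $T_{11}T_{22}=\det T+T_{12}T_{21}$.

If $\Lambda(\bar w)<s$, its first term dominates. Otherwise it gives $|T_{11}|\le e^{-sN+o(N)}$, and Lemma 3 supplies the matching lower bound. In both cases

$$N^{-1}\ln|T_{11}(w)|\to-\min\{\Lambda(\bar w),s\}$$

in probability. By Eq. (3), for almost every $z$,

$$N^{-1}\ln|\det(z-H)|\to\max\{V_0(z),V_0(\bar z)-s\}.$$

The functions on the left are subharmonic. By Eq. (3) and the boundedness of $T$, they are at most $N^{-1}\sum_n\ln(|z|+|\omega_n|+1)+o(1)$.

Every subsequence has a further subsequence along which the convergence holds almost surely for almost every $z$. A sequence of subharmonic functions that is locally bounded above, and does not tend to $-\infty$, has a subsequence converging in $L^1_{\rm loc}$ [22]. Taking Laplacians, with tightness from Eq. (B2), gives Eq. (8) and completes the proof of Theorem 2.
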